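\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\BHH}{\mathbf{H}^3}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\SI}{S^2_\infty}
\newcommand{\PI}{\partial_\infty}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Len}{Length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Least Area Planes Need Not Be Properly Embedded]{Least Area Planes in Hyperbolic $3$-Space Need Not Be Properly Embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete embedded least area plane in $\BHH$ which is not proper, although its asymptotic boundary is a simple closed curve containing an arc of a round circle. Hence Coskunuzer's properness theorem for curves with a smooth point is false as stated. We also give a short proof of properness when the asymptotic boundary is rectifiable and the plane meets every ball in compact components.
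\end{abstract}

\maketitle

\section{Introduction}

Every simple closed curve in the sphere at infinity of $\BHH$ bounds a least area plane. This was proved by Anderson \cite{A}. Gabai \cite{Ga} studied the problem for cocompact metrics, and Soma \cite{So} showed that a properly embedded solution always exists.

One may ask whether \emph{every} embedded solution is proper. In $\BR^3$, complete embedded minimal planes are proper by Colding and Minicozzi \cite{CM}. In $\BHH$, the main theorem of \cite{Co1} asserts that a complete embedded least area plane is proper whenever its asymptotic boundary is a simple closed curve with at least one $C^1$ point.

The aim of this work was a simpler proof of that theorem. We do not give one, because the statement is false. Our main result is a counterexample.

\vspace{0.3cm}
\noindent\textbf{Theorem 5.3.} \emph{There is a complete embedded least area plane $\Sigma\subset\BHH$ which is not proper, and for which $\PI\Sigma$ is a simple closed curve containing three quarters of a round circle.}
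\vspace{0.3cm}

The same tools give a short proof of properness under different hypotheses. The compactness assumption below is one that \cite{Co1} takes for granted.

\vspace{0.3cm}
\noindent\textbf{Theorem 5.4.} \emph{Let $\Sigma$ be a complete embedded least area plane in $\BHH$ such that $\PI\Sigma$ is a rectifiable simple closed curve. If every component of the intersection of $\Sigma$ with every closed ball is compact, then $\Sigma$ is proper.}
\vspace{0.3cm}

The example comes from alternating two operations on smooth curves at infinity. A long thin \emph{bridge} to a second curve adds a new piece of the plane passing through a fixed ball. Thin \emph{fingers} then push the curves into a narrow winding corridor, while hardly moving the planes on compact sets. The corridors shrink to a simple arc, and all the added pieces survive in the limit.

Producing nonproper planes by bridging is an idea of Freedman and He, reported in \cite{Ga}. Coskunuzer \cite{Co2} used it, together with the barriers of Hass \cite{Ha}, to construct a nonproper minimal plane. Other nonproper stable planes are given in \cite{CMT}. The asymptotic boundaries in \cite{Co2} and \cite{CMT} are not simple closed curves. Mart\'in and White \cite{MW} proved a bridge principle at infinity for absolutely area minimizing surfaces and applied it inductively. We follow their inductive scheme, but we need a bridge principle for least area \emph{planes}, which we prove here. Our description of surfaces near infinity follows Hardt and Lin \cite{HL}, and the corridors are modelled on the curves of Peano and Osgood \cite{Os}. No result of \cite{Co1} is used.

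Section 2 collects standard facts. Section 3 describes least area planes near the sphere at infinity. Section 4 proves the key lemma on bridges and fingers, and Section 5 proves the two theorems. Section 6 locates the error in \cite{Co1}.

\section{Preliminaries}

We use the model $\BHH=\{(w,z): w\in\BR^2,\ z>0\}$ and call $z$ the height. Lengths and distances in $\BR^2$ are Euclidean. The symbols $\Area$, $\Len$ and $d$ refer to the hyperbolic metric, and $d_M$ is the intrinsic distance of a surface $M$.

\begin{defn}
A \emph{least area plane} is a complete immersed plane in which every compact subdisk has least area among all Lipschitz maps of a disk with the same boundary. It is \emph{embedded} if the immersion is injective, and \emph{proper} if compact sets have compact preimages.
\end{defn}

Our example is embedded in the stronger sense that the immersion is a homeomorphism onto its image.

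\begin{defn}
The \emph{asymptotic boundary} of $Z\subset\BHH$ is $\PI Z=\overline Z\cap\SI$, the closure being taken in $\BHH\cup\SI$. The hyperbolic convex hull of a compact set $Y\subset\BR^2$ is denoted by $CH(Y)$.
\end{defn}

The set $CH(Y)$ is bounded in $\BR^3$. It misses every half-ball over a closed disk disjoint from $Y$, so
\begin{equation}\label{hull}
\dist(w,Y)\le z\qquad\text{for all }(w,z)\in CH(Y).
\end{equation}

\begin{thm}[\cite{A}, \cite{So}]
Every smooth simple closed curve $\Gamma\subset\BR^2$ is the asymptotic boundary of a properly embedded least area plane.
\end{thm}

We write $\PP(\Gamma)$ for the set of these planes. For a proper plane it does not matter whether competing disks are required to be embedded. Indeed, every subdisk lies in one whose boundary is on a sphere, and such a boundary spans an embedded least area disk \cite{MY}.

\begin{thm}[\cite{Sc}]
There is a universal constant $C_0$ such that every complete two-sided stable minimal surface in $\BHH$, and in particular every least area plane, has second fundamental form $|A|\le C_0$.
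\end{thm}

Call a complete connected immersed minimal surface with $|A|\le C_0$ \emph{controlled}. Closed intrinsic balls of a universal radius $r_0$ in such surfaces are embedded. Given controlled surfaces with base points in a compact set, their exponential maps subconverge smoothly on compact sets to a controlled plane, which we call a \emph{pointed limit}. A pointed limit of least area planes is a least area plane.

The following facts are standard.

\begin{lem}\label{std}\
\begin{enumerate}
\item The height has no local minimum on a minimal surface.
\item If a closed set $Z\subset\BHH$ is a union of controlled surfaces and $\PI Z\subset\BR^2$, then $Z\subset CH(\PI Z)$.
\item Every loop in $\BHH$ bounds a disk whose area is at most the length of the loop.
\item If $\Gamma\cap\Lambda=\emptyset$, then each $P\in\PP(\Gamma)$ is disjoint from each $Q\in\PP(\Lambda)$.
\end{enumerate}
\end{lem}

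\begin{proof}
For (1), note that $\Delta\log z\le-1$ on a minimal surface. For (2), sweep out a half-space by geodesic planes and apply the maximum principle. For (3), take a geodesic cone. In (4), $P\cap Q$ is compact, so if it is nonempty it contains a simple closed curve. Exchanging the two disks bounded by this curve and rounding the crease lowers area \cite{MY}, which is impossible.
\end{proof}

\begin{lem}\label{descent}
From any point of a controlled surface, one can reach a point of half the height along a path in the surface of universally bounded length.
\end{lem}

\begin{proof}
Otherwise, after dilations and horizontal translations, some pointed limit lies in $\{z\ge1/2\}$. Choose points on it whose heights tend to the infimum, translate them horizontally into a compact set, and take another pointed limit. There the height attains its minimum, contrary to Lemma \ref{std}(1).
\end{proof}

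\section{Least Area Planes near the Sphere at Infinity}

Let $Y\subset\BR^2$ be compact, let $E$ be a line and let $a\in E$. We say that $Y$ is \emph{flat at $(a,z)$ along $E$} if every point of $Y$ within $z/\kappa$ of $a$ is within $\kappa z$ of $E$. The constant $\kappa$ is fixed by the next lemma.

\begin{lem}\label{flat}
There is a universal $\kappa\in(0,1/100)$ with the following property. Let $Y$ be flat at $(a,z)$ along $E$, and let $M\subset CH(Y)$ be controlled. Then at each point $(w,z)\in M$ with $|w-a|\le2z$, we have $\dist(w,E)<z/100$, and the tangent plane makes an angle less than $1/100$ with the vertical plane over $E$.
\end{lem}

\begin{proof}
Normalize $a=0$, $z=1$ and fix $E$. Suppose there are counterexamples with $\kappa\to0$, and take a pointed limit at the bad points. Each closed disk disjoint from $E$ is eventually disjoint from $Y$, so the limit misses the open half-ball over that disk. Hence the limit lies in the vertical plane over $E$, a contradiction.
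\end{proof}

Let $\gamma\subset\BR^2$ be a smooth arc or closed curve with normal injectivity radius $\rho(\gamma)$. Let $s$ be arclength along $\gamma$ and $u$ the signed distance from $\gamma$. Call a connected region $R$ of pairs $(s,z)$ \emph{flat} for $Y$ if, throughout $R$, we have $z\le\kappa\rho(\gamma)$ and $Y$ is flat at $(\gamma(s),z)$ along the tangent line. The \emph{tube} over $R$ is $\{(s,u,z):(s,z)\in R,\ |u|\le2z\}$.

Let $M\subset CH(Y)$ be controlled and embedded. By Lemma \ref{flat} and completeness, the part of $M$ in the tube is a covering space of $R$, possibly empty. The covering is trivial if $R$ is simply connected. It is also trivial if $M$ is proper, since the fibers are then finite and ordered by $u$. In these cases its components are graphs $u=u(s,z)$ over $R$, with $|u|<z/100$ and small slope. We call them the \emph{sheets} of $M$ over $R$. If $M$ is oriented, each sheet has a \emph{sign}, according to whether its projection to $R$ preserves orientation.

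A smooth curve leaves its tangent line quadratically. This gives two kinds of flat regions, where $K=2/\kappa$.

\begin{itemize}
\item[(a)] If $Y=\gamma$ is a closed curve with $\rho(\gamma)\ge\rho$, then $\gamma\times(0,\kappa^3\rho]$ is flat.
\item[(b)] Let $\gamma$ be a compact arc in the interior of a smooth arc $\gamma^+$, and let $V$ be a neighborhood of $\gamma$. There is $c=c(\gamma,\gamma^+,V)>0$ such that $\gamma\times[K\delta,c]$ is flat whenever $Y\cap V$ lies within $\delta$ of $\gamma^+$. If $Y\cap V\subset\gamma^+$, then $\gamma\times(0,c]$ is flat.
\end{itemize}

\begin{lem}\label{collar}
If $\rho(\Gamma)\ge\rho$ and $P\in\PP(\Gamma)$, then $P\cap\{z\le\kappa^3\rho\}$ is a single sheet over $\Gamma\times(0,\kappa^3\rho]$.
\end{lem}

\begin{proof}
By \eqref{hull} and (a), this set is a union of annular sheets. The set $P\cap\{z\ge\kappa^3\rho\}$ is compact, so the sheets correspond to the ends of $P$. A plane has one end.
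\end{proof}

The next lemma shows that large sheets of opposite sign are intrinsically far apart. We give $R$ the metric $(ds^2+dz^2)/z^2$.

\begin{lem}\label{two}
Let $H_1,H_2$ be sheets of opposite sign of an embedded least area plane $M$, over a flat closed disk $R$ with piecewise smooth boundary. Suppose that their points over some point of $\partial R$ are joined by a path $\tau\subset M$ which otherwise misses $H_1\cup H_2$. Then
\[
\Area(R)\le\tfrac1{50}\Len(\partial R)+2\Len(\tau)+1 .
\]
\end{lem}

\begin{proof}
We may assume that $\tau$ is simple and piecewise smooth. Let $b_1,b_2$ be the lifts of the loop $\partial R$ to $H_1,H_2$, based at the ends of $\tau$. The union of $H_1$, $H_2$ and a thin band along $\tau$ is a subdisk of $M$. Because the signs are opposite, its boundary tends to the loop $b_1\tau b_2^{-1}\tau^{-1}$ as the band shrinks. So every disk spanning this loop has area at least
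\[
\Area(H_1)+\Area(H_2)\ge1.98\Area(R).
\]

Now join corresponding points of $b_1$ and $b_2$ by segments in the $u$-direction. These have length less than $1/50$, so they sweep out an annulus of area at most $\frac{1.01}{50}\Len(\partial R)$. Let $\nu$ be the segment joining the ends of $\tau$. The annulus, cut along $\nu$, is a disk spanning $b_1\nu b_2^{-1}\nu^{-1}$. By Lemma \ref{std}(3), replacing both copies of $\nu$ by $\tau$ costs area at most $2(\Len(\tau)+1/50)$. Comparing the two bounds gives the inequality.
\end{proof}

\section{Key Lemma}

We consider three ways of modifying $X\subset\BR^2$ to obtain smooth simple closed curves $\Gamma_\delta$, for small $\delta>0$.

\begin{itemize}
\item \emph{Perturbation.} Here $X$ is a smooth simple closed curve, and $\Gamma_\delta\to X$ smoothly as $\delta\to0$. We put $\alpha=\emptyset$.

\item \emph{Finger.} Here $X$ is a smooth simple closed curve, and $\alpha$ is a segment which meets $X$ transversely at its initial point and nowhere else. A short arc of $X$ through that point is replaced by an arc running around $\alpha$. Both arcs lie within $\delta$ of $\alpha$.

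\item \emph{Bridge.} Here $X=X_1\cup X_2$ consists of two disjoint smooth simple closed curves. A smooth simple arc $\alpha$ joins them, meets them orthogonally at its ends, and is otherwise disjoint from them. We add the two arcs parallel to $\alpha$ at distance $\delta$, delete the short arcs of $X$ between them, and round the four corners at scale $\delta$, so that $\rho(\Gamma_\delta)\ge\delta/10$.
\end{itemize}

\noindent\textbf{Key Lemma.} \emph{There is a universal constant $L_0$ with the following property. Let $\Gamma_\delta$ be a perturbation, a finger, or a bridge in which $\alpha$ is at least $L_0$ times as long as $X_2$. Let $\delta_i\to0$ and $P_i\in\PP(\Gamma_{\delta_i})$. Then a subsequence of $P_i$ converges smoothly on compact sets, with multiplicity one, to a disjoint union of planes, one from $\PP(X')$ for each component $X'$ of $X$.}

\vspace{0.2cm}
\noindent\textbf{Outline:} We first show that the planes have no sheets over $\alpha$. For a bridge, sheets would come with opposite signs and would violate Lemma \ref{two}. So the limit does not accumulate on $\alpha\setminus X$. It then has exactly one sheet over each component of $X$, and this determines its topology.

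\begin{proof}
In the finger case, prolong $\alpha$ slightly beyond its tip and keep the name $\alpha$ for the longer segment.

\vspace{0.2cm}
\noindent\textbf{Step 1:} (\emph{No sheets over $\alpha$}) Let $\gamma$ be a compact arc in the interior of $\alpha$. By (b), the region $\gamma\times[K\delta,c]$ is flat for $\Gamma_\delta$, with $c$ independent of $\delta$. We claim that for small $\delta$, no $P\in\PP(\Gamma_\delta)$ has a sheet over it.

Let $m$ be the number of sheets, and put $h=K\delta$. We can count sheets at height $h$, so we are free to enlarge $\gamma$. For a finger, let $\gamma$ contain a point beyond the original tip. By \eqref{hull}, the tube over that point at height $h$ misses $P$ when $\delta$ is small. Hence $m=0$.

For a bridge, let $\ell$ and $L$ be the lengths of $X_2$ and $\alpha$. Parametrize $\alpha$ by $s\in[0,L]$, starting from $X_2$, and let $\gamma$ contain $\alpha([\ell,L-\ell])$. Below, $C$ denotes universal constants, while the required smallness of $\delta$ depends on $X$ and $\alpha$. Put $h_0=\kappa^3\delta/10$. By Lemma \ref{collar}, $\beta=P\cap\{z=h_0\}$ is a single closed curve, and it is a normal graph of small slope over $\Gamma_\delta$.

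The segment $\{s=\ell,\ |u|\le2h,\ z=h\}$ meets $P$ in $m$ points. Lower it vertically to height $h_0$. Its endpoints avoid $P$ by \eqref{hull}, and the lowered segment crosses $\beta$ twice. So $m$ is even.

Suppose that $m\ge2$. Since $P$ separates $\BHH$, two consecutive sheets have opposite signs. Let $H_1,H_2$ be their parts over
\[
R=[2\ell,L-\ell]\times[h,2h].
\]
We join the points of $H_1$ and $H_2$ over $(2\ell,h)$ by a path $\tau\subset P$, built as follows.
\begin{enumerate}
\item In each of the two sheets, move at height $h$ from $s=2\ell$ to $s=\ell$. These paths have length at most $2\ell/h$.
\item From each endpoint, descend to $\beta$ along a path of length at most $C$. This is possible by Lemma \ref{descent}, since $h/h_0$ is universal. These paths stay within Euclidean distance $C\delta$ of $\alpha(\ell)$, so they miss $H_1\cup H_2$ for small $\delta$.
\item The two points reached lie over points of $\Gamma_\delta$ within $C\delta$ of $\alpha(\ell)$. Those are joined in $\Gamma_\delta$ by an arc of length at most $4\ell$, which either stays on one side of the bridge or goes around $X_2$. Follow the corresponding arc of $\beta$. It has length at most $8\ell/h_0$ and lies below $H_1\cup H_2$.
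\end{enumerate}
Thus $\Len(\tau)\le C\ell/\delta$. On the other hand,
\[
\Area(R)=\frac{L-3\ell}{2h},\qquad \Len(\partial R)=\frac{3(L-3\ell)}{2h}+2\log2 .
\]
Lemma \ref{two} now gives $(L-3\ell)/h\le C\ell/\delta$, that is, $L\le C\ell$. This is a contradiction once $L_0$ exceeds the last constant. So $m=0$.

\vspace{0.2cm}
\noindent\textbf{Step 2:} (\emph{The limit lies in $CH(X)$}) Pass to a subsequence so that the $P_i$ converge as closed subsets of $\BHH$ to a set $Z$. Taking pointed limits, we see that $Z$ is a union of controlled surfaces. Also $Z\subset CH(X\cup\alpha)$, so $\PI Z\subset X\cup\alpha$.

Let $a$ be an interior point of $\alpha$, and choose $\gamma$ with $a$ in its interior. By \eqref{hull}, any point of $P_i$ near $a$ with height in $[K\delta_i,c]$ would lie in the tube over $\gamma\times[K\delta_i,c]$. By Step 1 there are no such points for large $i$, so $a\notin\PI Z$. The free end of the prolonged segment is not in $\PI Z$ either, since the curves $\Gamma_{\delta_i}$ stay away from it. Hence $\PI Z\subset X$, and Lemma \ref{std}(2) gives $Z\subset CH(X)$.

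\vspace{0.2cm}
\noindent\textbf{Step 3:} (\emph{The limit consists of planes}) Fix a small $c$ such that $X'\times(0,c]$ is flat for $X$, for each component $X'$, with disjoint tubes. Let $0<h<c$. The strict inequalities of Lemma \ref{flat} hold for the surfaces making up $Z$, at heights in $[h,c]$. For large $i$ they therefore hold on all of $P_i\cap\{h\le z\le c\}$, since otherwise a pointed limit would violate them. So this set is a union of sheets over $X\times[h,c]$.

There is exactly one sheet over each $X'$. For a perturbation, this is Lemma \ref{collar}. In the other cases, choose a short arc $\gamma\subset X'$ away from $\alpha$. Near $\gamma$ we have $\Gamma_{\delta_i}=X'$, so by (b) we may assume that $\gamma\times(0,c]$ is flat for $\Gamma_{\delta_i}$, for all large $i$. By Lemma \ref{collar}, there is one sheet over this region.

Thus $P_i\cap\{z=h\}$ consists of one closed curve for each $X'$, of length bounded independently of $i$. Each curve bounds a disk in $P_i$, whose interior lies in $\{z>h\}$ by Lemma \ref{std}(1). These disks are therefore the components of $P_i\cap\{z\ge h\}$. Their areas are bounded, by Lemma \ref{std}(3).

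We now have local bounds on both area and curvature. Hence a subsequence converges smoothly to a properly embedded minimal surface, with locally constant multiplicity. In $\{z\le c\}$ the limit has one sheet over each $X'$, of multiplicity one. Every component of the limit reaches $\{z<c\}$, since it cannot be compact. So the multiplicity is one everywhere, and the part of the limit in $\{z\ge c\}$ is diffeomorphic to $P_i\cap\{z\ge c\}$. The limit thus consists of one plane asymptotic to each $X'$. These planes are least area, being pointed limits of the $P_i$.
\end{proof}

We record two consequences. Taking $\Gamma_\delta=X$ shows that $\PP(X)$ is compact. Also, because the multiplicity is one, intrinsic distances pass to the limit: if $x_i,y_i\in P_i$ converge to $x,y$, then $d_{P_i}(x_i,y_i)$ tends to the intrinsic distance from $x$ to $y$. This distance is infinite if $x$ and $y$ lie on different planes.

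\section{Main Result}

Let $S=[0,1]^2$, and let $\Gamma_0$ be the unit circle centered at $(1,0)$. Let $I$ be the closed three-quarter arc of $\Gamma_0$ which meets $S$ only at $(0,0)$ and $(1,1)$. Choose a small round circle $\Lambda_0\subset\Int S$ disjoint from $\Gamma_0$. The only element of $\PP(\Lambda_0)$ is a hemisphere. Fix an open hyperbolic ball $B$ meeting it.

A \emph{frame} is a piecewise linear embedding $f:S\to S$ which fixes $(0,0)$ and $(1,1)$. A \emph{pair in $f$} consists of disjoint smooth simple closed curves $\Gamma,\Lambda$ such that
\[
I\subset\Gamma,\qquad (\Gamma\setminus I)\cup\Lambda\subset f(\Int S).
\]
For example, $(\Gamma_0,\Lambda_0)$ is a pair in $f_0=\mathrm{id}$.

All such curves $\Gamma$ agree near the midpoint of $I$. By (b) and Lemma \ref{collar}, there is a fixed horizontal segment $\sigma$, crossing the tube above this midpoint, which meets every $P\in\PP(\Gamma)$ exactly once, transversely. We take this intersection as the base point $p$ of $P$.

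We will impose finitely many \emph{conditions} on a pair at each stage. Each has one of the following forms, and is required for all $P\in\PP(\Gamma)$ and $Q\in\PP(\Lambda)$.
\begin{itemize}
\item[(C1)] $Q$ meets $B$.
\item[(C2)] For a given open set $U$ and numbers $r<r'$: some $x\in P\cap U$ has $r<d_P(p,x)<r'$.
\item[(C3)] For given $r$ and $\epsilon>0$: if $x\in P$ and $d_P(p,x)\le r$, then $d(x,y)>\epsilon$ for all $y\in Q$, and for all $y\in P$ with $d_P(x,y)\ge r_0$.
\end{itemize}
Condition (C2) will make the limit nonproper and determine its asymptotic boundary. Condition (C3) will make it embedded. From now on, bridges are assumed to satisfy the length requirement of the Key Lemma.

\begin{lem}\label{persist}\
\begin{enumerate}
\item A condition satisfied by a pair is also satisfied by any pair obtained from it by a sufficiently small perturbation, or a sufficiently thin finger, of either curve.
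\item Suppose that the pairs $(\Gamma,\Lambda)$ and $(\Gamma,\Lambda')$ satisfy a condition, and that $\Lambda\cap\Lambda'=\emptyset$. Let $\Gamma_\delta$ be obtained by bridging $\Gamma$ and $\Lambda'$ along an arc in the interior of the frame which misses $\Lambda$. Then $(\Gamma_\delta,\Lambda)$ satisfies the condition for small $\delta$.
\item For every pair and every $r$, condition \textup{(C3)} holds for some $\epsilon>0$. If every $P\in\PP(\Gamma)$ has a point $x\in U$ with $d_P(p,x)>r$, then \textup{(C2)} holds for some $r'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), suppose that planes $P_i,Q_i$ violate the condition, with $\delta_i\to0$. By the Key Lemma we may assume that $Q_i\to Q\in\PP(\Lambda)$. We may also assume that $P_i\to P$ in case (1), and $P_i\to P\cup Q'$ in case (2), where $P\in\PP(\Gamma)$ and $Q'\in\PP(\Lambda')$. The base points converge to that of $P$.

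The requirements in (C1) and (C2) are open, so they pass from the limit to $P_i,Q_i$ for large $i$. Points $x_i,y_i$ violating (C3) subconverge to points $x,y$ with $x\in P$, $d_P(p,x)\le r$ and $d(x,y)\le\epsilon$. Either $y\in Q$, or $y\in Q'$, or $y\in P$ and $d_P(x,y)\ge r_0$. Each case contradicts the hypothesis.

For (3), use the compactness of $\PP(\Gamma)$ and $\PP(\Lambda)$. If (C3) failed for every $\epsilon$, the same limit argument would give a point of $P\cap Q$ or a double point of $P$. The first is excluded by Lemma \ref{std}(4), and the second by embeddedness. For (C2), the open sets of planes which satisfy it for a given $r'$ increase with $r'$ and cover $\PP(\Gamma)$.
\end{proof}

Next we narrow the frame. By the \emph{$N$-strips} we mean the sets $[\frac{j-1}N,\frac jN]\times[0,1]$, for $1\le j\le N$.

\begin{lem}\label{narrow}
Suppose that a pair in $f$ satisfies finitely many conditions, and let $N\ge3$ be odd. Then some pair in $f\circ g$ satisfies the same conditions, where $g$ is a frame which maps each $N$-strip into itself and each $N^2$-strip into a square of side $1/N$.
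\end{lem}

\begin{proof}
For $1\le j\le N-1$, define the slit
\[
T_j=\{\tfrac jN\}\times[0,1-\tfrac1N]\quad(j\text{ odd}),\qquad T_j=\{\tfrac jN\}\times[\tfrac1N,1]\quad(j\text{ even}).
\]
The $f(T_j)$ are disjoint polygonal arcs. Each starts at a point of $f(\partial S)$ which is off the two curves, and otherwise lies in $f(\Int S)$. We move the curves off these arcs one edge at a time, proceeding along each arc from its starting point.

Let $e=[x_0,x_1]$ be the next edge, so that $x_0$ is off the curves. Let $O$ be $f(\Int S)$ minus the edges already treated. This is an open set containing $e\setminus\{x_0\}$. After a small perturbation in $O$, the curves are transverse to $e$ and miss $x_1$.

Let $y$ be the crossing nearest to $x_1$, and let $\alpha$ be the segment from $y$ to a point slightly beyond $x_1$. A thin finger along $\alpha$ takes place in $O$, removes the crossing at $y$, and creates no new crossing with $e$. Finitely many such fingers clear $e$. By Lemma \ref{persist}(1), all the conditions can be kept at every step.

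Once all edges are cleared, the curves miss the image under $f$ of the closed $\eta$-neighborhood of the slits, in the maximum norm, for some $\eta<1/(3N)$. Remove the open $\eta$-neighborhood from $S$. What remains of the $N^2$ grid squares of side $1/N$ are $N^2$ polygonal disks. Order them by going up the first column, down the second, and so on. Consecutive disks meet in a segment, and nonconsecutive ones are disjoint. The first contains $(0,0)$, and the last contains $(1,1)$.

So there is a piecewise linear homeomorphism $g$ from $S$ onto their union which fixes these two corners and takes the $k$-th $N^2$-strip onto the $k$-th disk. It has the required properties.
\end{proof}

\begin{thm}\label{main}
There is a complete embedded least area plane $\Sigma\subset\BHH$ which is not proper, and for which $\PI\Sigma$ is a simple closed curve containing three quarters of a round circle.
\end{thm}

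\begin{proof}
\textbf{Step 1:} (\emph{The induction}) We construct pairs $(\Gamma_n,\Lambda_n)$ in frames $f_n$, together with a growing finite list of conditions which they satisfy. We start from $(\Gamma_0,\Lambda_0)$, $f_0$ and the single condition (C1). Put $N_0=3$. Stage $n\ge1$ has three parts.

\emph{Bridging.} Let $\Lambda'$ be a parallel curve just outside $\Lambda_{n-1}$. By Lemma \ref{persist}(1), we can choose it so that $(\Gamma_{n-1},\Lambda')$ is a pair in $f_{n-1}$ satisfying the list. The curve $\Gamma_{n-1}$ lies outside $\Lambda'$, because it contains $I$. So an arc $\alpha\subset f_{n-1}(\Int S)$ outside $\Lambda'$ joins $\Lambda'$ to $\Gamma_{n-1}$ as in the definition of a bridge. Add wiggles to make $\alpha$ at least $L_0$ times as long as $\Lambda'$.

By Lemma \ref{persist}(2), a thin bridge gives a pair $(\Gamma_\delta,\Lambda_{n-1})$ satisfying the list. Moreover, for small $\delta$, every plane in $\PP(\Gamma_\delta)$ has a point in $B$ at intrinsic distance greater than $n$ from its base point. Indeed, as $\delta\to0$ these planes subconverge to unions $P\cup Q'$, where $P$ contains the base point and $Q'$ meets $B$ by (C1). Fix such a $\delta$. Using Lemma \ref{persist}(3), add a condition (C2) with $U=B$ and $r=n$ to the list.

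\emph{Narrowing.} Choose an odd multiple $N_n$ of $N_{n-1}^2$ so large that $f_{n-1}$ takes squares of side $1/N_n$ to sets of diameter less than $1/n$. Lemma \ref{narrow} gives a frame $f_n=f_{n-1}\circ g_n$ and a pair $(\Gamma_n,\Lambda_n)$ in $f_n$ satisfying the list.

\emph{Recording.} Using Lemma \ref{persist}(3), add a condition (C3) with $r=n$ and some $\epsilon=\epsilon_n>0$. Cover $\Gamma_n$ by finitely many open disks of radius $1/n$ centered on it. For the half-ball $U$ over each of these disks, add a condition (C2) with $r=0$.

\vspace{0.2cm}
\noindent\textbf{Step 2:} (\emph{The curve}) Let $W$ be an $N_n^2$-strip. Then $f_n(W)$ has diameter less than $1/n$. For $m>n$, the strip $W$ is a union of $N_m$-strips, so $g_m(W)\subset W$. Hence $f_m(W)\subset f_n(W)$.

It follows that the maps $f_n$ converge uniformly to a continuous map $\phi$ which depends only on the first coordinate, and that $\phi(W)\subset f_n(W)$. Two different values of the first coordinate lie in disjoint $N_n^2$-strips for large $n$, and $f_n$ is injective. So they have different images under $\phi$. Therefore
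\[
J=\phi(S)=\bigcap_nf_n(S)
\]
is a simple arc in $S$ from $(0,0)$ to $(1,1)$, and $\Gamma=I\cup J$ is a simple closed curve.

The curve $\Gamma_n$ joins these two corners inside $f_n(S)$, so it meets every $f_n(W)$. Thus each point of $\Gamma$ is within $1/n$ of $\Gamma_n$.

\vspace{0.2cm}
\noindent\textbf{Step 3:} (\emph{The plane}) Choose any $P_n\in\PP(\Gamma_n)$. The base points lie on $\sigma$, so a subsequence has a pointed limit $(\Sigma,p)$. This is a complete least area plane. Every condition on the list holds for all large $n$.

\emph{$\Sigma$ is embedded.} Let $x\in\Sigma$, and choose $n>d_\Sigma(p,x)$. By (C3), every $y\in\Sigma$ with $d_\Sigma(x,y)>r_0$ has $d(x,y)\ge\epsilon_n$. The closed intrinsic $r_0$-ball about $x$ is embedded. So the immersion is injective, and it is a homeomorphism onto its image.

\emph{$\Sigma$ is not proper.} By (C2) with $U=B$, for every $n$ there is a point of $\Sigma$ in the compact ball $\overline B$ at intrinsic distance at least $n$ from $p$.

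\emph{$\PI\Sigma=\Gamma$.} For $m\ge n$ we have $P_m\subset CH(I\cup f_n(S))$. So $\PI\Sigma\subset I\cup f_n(S)$ for all $n$, and hence $\PI\Sigma\subset\Gamma$. Conversely, by (C2), $\Sigma$ meets the closure of each half-ball chosen at stage $n$. Thus every point of $\Gamma$ is within Euclidean distance $3/n$ of $\Sigma$, for all $n$.
\end{proof}

We turn to the positive result. Its proof uses only Sections 2 and 3. Components are taken in the intrinsic topology of $\Sigma$.

\begin{thm}\label{pos}
Let $\Sigma$ be a complete embedded least area plane in $\BHH$ such that $\PI\Sigma$ is a rectifiable simple closed curve. If every component of the intersection of $\Sigma$ with every closed ball is compact, then $\Sigma$ is proper.
\end{thm}

\begin{proof}
We may assume that $\Gamma=\PI\Sigma$ lies in $\BR^2$. Suppose that $\Sigma$ is not proper, and let $Z$ be the set of limits in $\BHH$ of sequences which diverge in $\Sigma$. Then $Z$ is nonempty, closed, and a union of controlled surfaces. By Lemma \ref{std}(2), $\Sigma\cup Z\subset CH(\Gamma)$.

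\vspace{0.2cm}
\noindent\textbf{Step 1:} (\emph{$Z$ approaches a tangent point of $\Gamma$ inside a cone}) Fix $x\in Z$, of height $z_0$. For small $t$, choose a maximal set $q_1,\dots,q_N$ in $Z\cap\{z=t\}$ with mutual Euclidean distances at least $t$. This level set is nonempty by Lemma \ref{descent}. Put
\[
F=\sum_j\frac1{\cosh d(\cdot,q_j)} .
\]
On a minimal surface, $\psi=\cosh d(\cdot,q_j)$ satisfies $\Delta\psi=2\psi$ and $|\nabla\psi|<\psi$, so $\Delta(1/\psi)<0$. Hence the minimum of $F$ on the compact set $Z\cap\{z\ge t\}$ is attained at height $t$, where $F\ge2/3$. Since $\cosh d(x,q_j)\ge z_0/(2t)$, we get $N\ge z_0/(3t)$.

By \eqref{hull}, the disk of radius $2t$ about the projection of $q_j$ contains a part of $\Gamma$ of length at least $t$. No point lies in more than $25$ of these disks. So the set
\[
G_t=\{a\in\Gamma:\ |w-a|\le2t\text{ for some }(w,t)\in Z\}
\]
has length at least $z_0/75$. The points which lie in $G_{1/k}$ for infinitely many $k$ therefore form a set of positive length. Choose such a point $a$ at which the arclength parametrization of $\Gamma$ has a nonzero derivative.

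\vspace{0.2cm}
\noindent\textbf{Step 2:} (\emph{Two sheets of opposite sign}) Use coordinates $(s,u)$ along the tangent line at $a$, with origin $a$. Since $\Gamma$ is simple, its points within $r$ of $a$ are within $o(r)$ of this line. So the wedge $\{|s|\le3z,\ z\le c\}$ is flat for small $c$. By Step 1 and Lemma \ref{flat}, the interior of its tube contains a point of $Z$. A sequence in one sheet which converges in $\BHH$ also converges in $\Sigma$. Hence $\Sigma$ has infinitely many sheets over the wedge.

Join two of them by a path in $\Sigma$, with endpoints on the segment $\{s=0,\ |u|\le2c,\ z=c\}$. Take a closed ball containing the path and the segment in its interior, with boundary transverse to $\Sigma$. The component of $\Sigma$ in this ball which contains the path is compact, so it separates the ball. It meets the segment in finitely many points, and in at least two. Two consecutive such points lie on sheets of opposite sign.

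Join these two points by a path in $\Sigma$, and choose $c'$ below all heights on that path. Extend the path down both sheets along $s=0$ to height $c'$, and call the result $\tau$. For $0<h<c'$, the region $R=\{|s|\le z,\ h\le z\le c'\}$ has
\[
\Area(R)=2\log(c'/h),\qquad\Len(\partial R)=2\sqrt2\log(c'/h)+4 .
\]
Since $\tau$ does not depend on $h$, this contradicts Lemma \ref{two} as $h\to0$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} also disproves the conjecture at the end of \cite{Co1}, which drops the smooth point assumption.

The plane $\Sigma$ of Theorem \ref{main} satisfies the compactness hypothesis of Theorem \ref{pos}. Indeed, the components of $P_n$ in a generic ball are least area disks with boundary on the sphere, so their areas are at most the area of the sphere. A noncompact component of $\Sigma$ in a smaller concentric ball would force these areas to be unbounded. So in Theorem \ref{pos}, rectifiability cannot be replaced by the existence of a smooth point.

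This also locates the error in \cite{Co1}, whose numbering we take from the arXiv version. The Key Lemma there says that the ``nonseparating'' disks of $\Sigma\cap B_r(0)$ leave every compact set as $r\to\infty$. A separating disk must meet every path across the convex hull, and our plane meets the crossing segment $\sigma$ only once. So for large $r$ at most one disk is separating, while infinitely many disks meet $\overline B$. That lemma is therefore false. Step 2 of its proof asserts, without argument, that certain least area annuli escape to infinity as their two boundary curves approach $\Gamma$. A smooth point makes the convex hull thin near that point, but gives no such control near the rest of $\Gamma$.

The compactness hypothesis of Theorem \ref{pos} enters \cite{Co1} through its Lemma 2.3. The maximum principle shows that compact components are disks, but not that components are compact. For stable planes they need not be, as the spiralling example of \cite{CMT} shows. We have not been able to remove this hypothesis, and we leave the following open.

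\vspace{0.3cm}
\noindent\textbf{Question:} Is a complete embedded least area plane in $\BHH$ proper if its asymptotic boundary is an everywhere smooth simple closed curve?

\end{document}
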